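\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}

\title{Tame Galois Groups, Punctured Lines and Non-Mildness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
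Let $K$ be a number field containing the $p$-th roots of unity, for instance $K=\Q$ with $p=2$. We study the Galois group $G_{K,S}^T$ of the maximal pro-$p$ extension of $K$ which is unramified outside a finite set $S$ of tame primes and totally split at a finite set $T$.

We prove that, over the fixed field $K$, this group can have any finite $p$-group as a direct factor, the other factor being a product of arbitrarily many commuting infinite normal subgroups. Thus, already over $\Q$, an infinite tame Galois group can have torsion, and can fail to have any open subgroup of cohomological dimension $2$.

The proof identifies certain infinite Galois groups with restricted ramification, up to isomorphism, with products of fundamental groups of punctured lines. It uses residues of Brauer classes and linear patterns of primes. As an application, we obtain infinite maximal tame extensions with $|S|$ and $|T|$ bounded in which any given finite set of tame primes splits completely.
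\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
Fix a prime $p$ and a number field $K$. Given disjoint finite sets of places $S$ and $T$, write $K_S^T$ for the maximal pro-$p$ extension of $K$ which is unramified outside $S$ and totally split at $T$, and put $G_{K,S}^T=\Gal(K_S^T/K)$. Real places outside $S$ are required to stay real. The group is called \emph{tame} when $S$ consists of finite primes not above $p$.

Tame groups can be infinite, by the theorem of Golod and Shafarevich. Their presentations, which go back to Koch \cite{Koch}, are known only approximately. Labute \cite{Labute} discovered that the approximation given by linking numbers can be enough to show that the group is mild, hence of cohomological dimension $2$; see \cite{LM} for $p=2$. Schmidt \cite{Schmidt} proved for odd $p$ that, whatever $K$, $S$ and $T$ are, one reaches cohomological dimension $2$ by enlarging $S$. Feuerpfeil, Hamza and Lim \cite{FHL} bounded the number of primes to be added in terms of $K$ alone, when $\zeta_p\notin K$ and $T$ is a minimal generating set of the $p$-class group. Vogel \cite{Vogel} found mild $p$-class tower groups.

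All these theorems produce groups of the same kind, and it is pointed out in \cite{FHL} that no $G_{K,S}^T$ of finite cohomological dimension larger than $2$ is known. This raises a basic question. \emph{Over a given field, say $\Q$, does every infinite tame group have cohomological dimension $2$, at least after passing to an open subgroup?}

To answer it negatively one must control an infinite tame group exactly, whereas the Chebotarev theorem controls only its finite quotients. Ozaki \cite{Ozaki} realized every finite $p$-group as a $p$-class tower group (see also \cite{HMROzaki,MS}), but his method enlarges the base field. Lim and Maire \cite{LimMaire} determined the analytic groups $G_{K,S}^T$ under a hypothesis which excludes the tame case.

\subsection*{Statement of the results}
Throughout the paper, $K$ contains a primitive $p$-th root of unity $\zeta_p$. This is no restriction when $p=2$. A \emph{tame prime} is a finite prime not above $p$; its norm is then $\equiv1\pmod p$. We write $\Omega$ for the set of places above $p$ or $\infty$.

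Let $d(Q)$ and $r(Q)$ be the generator and relation ranks of a finitely generated pro-$p$ group $Q$. We call $Q$ \emph{Golod--Shafarevich} if $d(Q)\geq2$ and $r(Q)<d(Q)^2/4$. We say that a pro-$p$ group $H$ is an \emph{$n$-fold Golod--Shafarevich product} if there is an exact sequence
\[
1\longrightarrow Z\longrightarrow H\longrightarrow Q_1\times\dots\times Q_n\longrightarrow1
\]
with $Z$ central and finitely generated and each $Q_j$ Golod--Shafarevich, and if moreover $H=H_1\cdots H_n$ for pairwise commuting finitely generated closed normal subgroups $H_j$ with image $Q_j$. Our main result is the following.

\begin{Theorem}\label{main}
Let $P$ be a finite $p$-group and $n\geq1$. There exist disjoint finite sets $S$ and $T$ of tame primes of $K$ such that
\[
G_{K,S}^T\simeq P\times H,
\]
where $H$ is an $n$-fold Golod--Shafarevich product.
\end{Theorem}

The set $T$ is very flexible. For $P=1$ it can be any finite set of tame primes containing a fixed one, and $|S|$ is bounded independently of $T$ (Theorem~\ref{thm:tame}). In particular, the question above has a negative answer over $\Q$.

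\begin{Corollary}\label{corQ}
Let $K=\Q$ and $p=2$. For every finite $2$-group $P$ and every $n\geq1$, there are finite sets $S$ and $T$ of odd primes such that $G_{\Q,S}^T$ has $P$ as a direct factor and contains a direct product of $n$ nonabelian free pro-$2$ groups. Every open subgroup of $G_{\Q,S}^T$ has cohomological dimension at least $n$. So none of them is mild if $n\geq3$.
\end{Corollary}

Ihara \cite{Ihara} asked how many primes can split completely in an infinite unramified extension. The examples with many split primes in \cite{HMRcut,HamzaMaire} are obtained by imposing a new relation for each of them. For maximal extensions we show that the number of split primes is not bounded by any function of the number of imposed conditions.

\begin{Corollary}\label{corsplit}
There is an integer $N$, depending only on $K$ and $p$, with the following property. For every finite set $D$ of tame primes, there are sets $S$ and $T$, each consisting of at most $N$ tame primes, such that $K_S^T/K$ is infinite and totally split at $D$.
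\end{Corollary}

These results come from an exact realization theorem. For a finite set $A\subset\OO_K$ with $|A|\geq2$, let $\Pi_A$ be the Galois group of the maximal pro-$p$ extension of $K(t)$ which is unramified on $\PP^1_K\setminus A$ and in which the point $t=\infty$ splits completely.

\begin{Theorem}\label{exact}
Let $A_1,\dots,A_n$ be such sets. There are an integer $N$ and a finite set $T_0$ of tame primes such that, for every finite set $T\supset T_0$ of tame primes, there is a set $S$ of at most $N$ tame primes, disjoint from $T$, with
\[
G_{K,S\cup\Omega}^T\simeq\Pi_{A_1}\times\dots\times\Pi_{A_n}.
\]
\end{Theorem}

The isomorphism is given by specializing $t$ at $n$ points of $K$. The primes dividing their denominators split in the whole infinite extension, and this is the exact information that the Chebotarev theorem cannot supply.

Several ingredients are borrowed. Fundamental groups with a split rational point were studied by Frey, Kani and V\"olklein \cite{FKV}. The Golod--Shafarevich inequality was applied to fundamental groups of curves over $\Q$ and their models by Keller and Pagano \cite{KellerPagano} and by Chenal \cite{Chenal}. Our Corollary~\ref{cor:GS} is a simple variant of their idea for open curves, and we claim no novelty for it. Detecting a ramified Brauer class at an auxiliary prime is familiar from Harari's work \cite{Harari}. Linear patterns of primes were used to choose specializations by Harpaz, Skorobogatov and Wittenberg \cite{HSW}, and to control Selmer groups of specializations by Koymans and Pagano \cite{KoymansPagano} and by Zywina \cite{Zywina}.

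Our results have three limitations. We obtain lower bounds for the cohomological dimension but no upper bound, so we do not exhibit a group of \emph{finite} dimension larger than $2$. The set $T$ has to be large, so the case $T=\emptyset$ is not covered. Finally we need $\zeta_p\in K$, which is complementary to the hypothesis of \cite{FHL} (see Remark~\ref{rem:zeta}).

\subsection*{A numerical example}
For $K=\Q$ and $p=2$, one may use $A=\{0,1,\dots,147\}$. The groups $Q_j$ in Theorem~\ref{main} then have at least $144$ generators and at most $5148$ relations.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the tools from group theory and number theory. Section~\ref{sec:line} gives a presentation of $\Pi_A$ and describes its specializations. Section~\ref{sec:real} proves Theorem~\ref{exact}, in a form which allows a finite factor. Section~\ref{sec:tame} removes the ramification at $\Omega$ and proves Theorem~\ref{main} and its corollaries. Section~\ref{sec:ex} contains examples.

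\section{Group theoretic and arithmetic preliminaries}\label{sec:prelim}

All subgroups are closed, all homomorphisms are continuous, and $H^i(G)$ stands for $H^i(G,\F_p)$.

\subsection{Isomorphisms and central products}

\begin{lemm}\label{lem:iso}
A homomorphism $\phi\colon G'\to G$ of pro-$p$ groups is an isomorphism if $\phi^*$ is bijective on $H^1$ and injective on $H^2$.
\end{lemm}

\begin{proof}
Injectivity on $H^1$ shows that $\phi$ is onto. If $R$ is its kernel, the five-term exact sequence gives $H^1(R)^{G'}=0$. Hence $R=1$.
\end{proof}

\begin{lemm}\label{lem:central}
Let $\Pi$ be a finitely generated pro-$p$ group whose quotients by the normal closure of any $m$ elements are all Golod--Shafarevich. Then the quotient $H$ of $\Pi^n$ by the normal closure of any $m$ elements is an $n$-fold Golod--Shafarevich product.
\end{lemm}

\begin{proof}
Let $g_1,\dots,g_m$ be these elements, and let $g_{i,j}$ be the component of $g_i$ in the $j$-th factor. Let $H_j\subset H$ be the image of that factor, and let $Q_j$ be the quotient of $\Pi$ by the normal closure of $g_{1,j},\dots,g_{m,j}$. The kernel $Z$ of $H\to\prod_jQ_j$ is normally generated by the images of the $g_{i,j}$. For $y$ in the $j$-th factor we have $[g_{i,j},y]=[g_i,y]$, which is trivial in $H$. Since $g_{i,j}$ also commutes with the other factors, its image is central in $H$. So $Z$ is central and finitely generated.
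\end{proof}

\begin{lemm}\label{lem:free}
An $n$-fold Golod--Shafarevich product $H$ contains a direct product of $n$ nonabelian free pro-$p$ groups. If $G$ is a pro-$p$ group containing $H$, every open subgroup of $G$ has cohomological dimension at least $n$.
\end{lemm}

\begin{proof}
By a theorem of Zelmanov \cite{Zelmanov}, a Golod--Shafarevich pro-$p$ group contains a free pro-$p$ group of rank $2$. Choose such a subgroup $F_j\subset Q_j$ and lift it to $H_j$. The lifts commute with each other, so they define a homomorphism $\prod_jF_j\to H$. It is injective, because its composite with $H\to\prod_jQ_j$ is. Thus $G$ contains $\Z_p^n$, and so does each of its open subgroups.
\end{proof}

\subsection{Kummer theory}
Let $G_K$ be the absolute Galois group of $K$. We use $\zeta_p$ to identify $\mu_p$ with $\F_p$. Then $H^1(G_K)=K^\times/K^{\times p}$ and $H^2(G_K)=\Br(K)[p]$, and we write $(a,b)$ for the cup product of $a,b\in K^\times$. We use the same letter for a finite place and its normalized valuation. For a finite set of places $S\supset\Omega$, put
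\[
W_S=\{b\in K^\times/K^{\times p}:\ v(b)\equiv0\bmod p\text{ for all }v\notin S\}=H^1(G_{K,S}).
\]
This space is finite, and $\dim W_S\leq\dim W_\Omega+|S\setminus\Omega|$. The subspace $H^1(G_{K,S}^T)$ consists of the classes which are $p$-th powers locally at $T$.

At a tame prime $v$, the unramified characters of $G_{K_v}$ with values in $\F_p$ correspond to $\OO_v^\times/\OO_v^{\times p}$, which has order $p$. The local symbol of two units is zero. The local symbol of a uniformizer and a unit $c$ is zero if and only if $c$ is a $p$-th power.

\subsection{Linear patterns of primes}
The next theorem is due to Green, Tao and Ziegler \cite{GT,GTZ} for $K=\Q$, and to Kai \cite[Theorem 1.1]{Kai} in general. Let $\OO_K(B)$ be the set of integers of size at most $B$, for a fixed norm on $K\otimes\mathbb R$. Put $\Lambda(y)=\log N(\p)$ if $(y)$ is a positive power of a prime ideal $\p$, and $\Lambda(y)=0$ otherwise.

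\begin{theo}\label{thm:Kai}
Let $\ell_1,\dots,\ell_k\in\OO_K[X,Y]$ be polynomials of degree one whose linear parts are pairwise linearly independent over $K$. Assume that for every prime $\p$ there is a point of $\OO_K^2$ at which no $\ell_i$ vanishes modulo $\p$. Then the average of $\prod_i\Lambda(\ell_i(X,Y))$ over $\OO_K(B)^2$ tends to a positive limit as $B\to\infty$.
\end{theo}

We use it in the following form, modelled on \cite[Proposition 1.2]{HSW}.

\begin{coro}\label{cor:primes}
Let $A\subset\OO_K$ be finite and let $M$ be a finite set of finite primes. For $v\in M$, let $(u_v,w_v)\in\OO_v^2$. Assume that for every $a\in A$ there is a nonzero $m_a\in\OO_K$, a unit outside $M$, with $v(m_a)=v(u_v-aw_v)$ for all $v\in M$. Then there is $(u,w)\in\OO_K^2$, with $w\neq0$ and arbitrarily close to $(u_v,w_v)$ for all $v\in M$, such that the elements $(u-aw)/m_a$ generate pairwise distinct prime ideals not in $M$.
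\end{coro}

\begin{proof}
Choose $(u_0,w_0)\in\OO_K^2$ very close to all the $(u_v,w_v)$. Choose a nonzero $\mu\in\OO_K$ which is a unit outside $M$ and is highly divisible by each prime of $M$. Put $u=u_0+\mu X$ and $w=w_0+\mu Y$. The polynomials $\ell_a=(u-aw)/m_a$ have coefficients in $\OO_K$, and their values are units at $M$. Modulo a prime outside $M$ we can solve $(u,w)\equiv(1,0)$, and then no $\ell_a$ vanishes. So Theorem~\ref{thm:Kai} applies.

Let $k=[K:\Q]$ and $\epsilon>0$. A nonzero ideal has $O(B^\epsilon)$ generators of size $O(B)$. Hence there are $O(B^{3k/2+\epsilon})$ points of $\OO_K(B)^2$ at which some $\ell_a$ generates a proper power of a prime, or two of the $\ell_a$ generate the same ideal, or $w=0$. Each of them has weight $O(B^\epsilon)$, whereas $|\OO_K(B)^2|\asymp B^{2k}$. They do not contribute to the limit, and any other point of nonzero weight is as required.
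\end{proof}

\section{Koch-type presentations for punctured lines}\label{sec:line}

Let $A\subset\OO_K$ be a set of $e+1\geq2$ elements, and let $U=\PP^1_K\setminus A$. This is the spectrum of a principal ideal domain. We base $\pi_1(U)$ at a geometric point over $\infty$, so that
\[
\pi_1(U)=\pi_1(U_{\overline K})\rtimes s_\infty(G_K).
\]
The group $\Pi_A$ is the largest pro-$p$ quotient of $\pi_1(U)$ in which $s_\infty(G_K)$ becomes trivial. Let $\psi\colon\pi_1(U)\to\Pi_A$ be the projection. A point $x\in K\setminus A$ defines a homomorphism $G_K\to\pi_1(U)$, up to conjugation. Its composite with $\psi$ is the \emph{specialization}
\[
\phi_x\colon G_K\longrightarrow\Pi_A.
\]

\subsection{Generators and relations}
Let $S_A$ consist of $\Omega$ and the primes dividing the difference of two distinct elements of $A$. Let $F$ be the maximal pro-$p$ quotient of $\pi_1(U_{\overline K})$. It is free of rank $e$, the group $G_K$ acts on it through $s_\infty$, and $\Pi_A$ is its largest quotient with trivial action.

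For $v\notin S_A$, let $\mathcal U_v$ be the complement of $A$ in the projective line over the strict henselization of $\OO_v$. The removed sections are disjoint, and they do not meet the section $\infty$. Grothendieck's specialization theorem \cite[Exp.~XIII, \S2]{SGA1} shows that the natural map
\begin{equation}\label{eq:sp}
F\longrightarrow\pi_1(\mathcal U_v)^{(p)}
\end{equation}
to the maximal pro-$p$ quotient of $\pi_1(\mathcal U_v)$ is an isomorphism. If $I_v$ denotes the inertia group at $v$, then $s_\infty(I_v)$ has trivial image in $\pi_1(\mathcal U_v)$, because $\infty$ extends to a section of $\mathcal U_v$.

\begin{prop}\label{prop:pres}
The space $H^1(\Pi_A)$ consists of the Kummer classes of the functions $\prod_{a\in A}(t-a)^{n_a}$ with $\sum_an_a=0$. Moreover
\[
d(\Pi_A)=e\qquad\text{and}\qquad r(\Pi_A)\leq e\cdot\dim W_{S_A}.
\]
\end{prop}

\begin{proof}
By Kummer theory, $H^1(\pi_1(U))$ is the group of units on $U$ modulo $p$-th powers. A unit is a constant times one of the above functions, and these functions take the value $1$ at $\infty$. Its class vanishes on $s_\infty(G_K)$ exactly when the constant is a $p$-th power. This gives the first assertion and the equality $d(\Pi_A)=e$.

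Since $d(\Pi_A)=d(F)$, the group $G_K$ acts trivially on the Frattini quotient of $F$. So it acts on $F$ through a pro-$p$ group \cite[Proposition 5.5]{DDMS}. By \eqref{eq:sp} the action is unramified outside $S_A$, and hence it factors through $G_{K,S_A}$.

Let $\sigma_1,\dots,\sigma_h$ generate $G_{K,S_A}$, where $h=\dim W_{S_A}$, and let $\tau_1,\dots,\tau_e$ be a basis of $F$. Let $\rho$ be the projection of $F$ onto its quotient by the $eh$ relations $\sigma_k(\tau_i)=\tau_i$. The elements $\sigma$ with $\rho\circ\sigma=\rho$ form a closed subgroup of $G_{K,S_A}$ containing all the $\sigma_k$, that is, the whole group. So this quotient is $\Pi_A$.
\end{proof}

\begin{rema}
If the $\tau_i$ are inertia generators at the punctures, then $\sigma_k(\tau_i)$ is conjugate to a power of $\tau_i$. The relations thus have the same shape as those of Koch, with $h$ relations for each generator instead of one.
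\end{rema}

\begin{coro}\label{cor:GS}
Fix $m\geq0$ and let $A=\{0,1,\dots,e\}$. If $e$ is large enough, the quotient of $\Pi_A$ by the normal closure of any $m$ elements is Golod--Shafarevich.
\end{coro}

\begin{proof}
Such a quotient $Q$ satisfies $d(Q)\geq e-m$ and $r(Q)\leq e\dim W_{S_A}+m$. If $\pi(e)$ is the number of rational primes up to $e$, then $\dim W_{S_A}\leq\dim W_\Omega+[K:\Q]\pi(e)=o(e)$.
\end{proof}

\subsection{Local behaviour of specializations}

\begin{lemm}\label{lem:local}
Let $x\in K\setminus A$ and let $v$ be a tame prime.
\begin{enumerate}
\item If $v(x)<0$, then $\phi_x$ is trivial on the decomposition group at $v$.
\item If $v\notin S_A$ and $v(x-a)\leq0$ for all $a\in A$, then $\phi_x$ is unramified at $v$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\varpi$ be a uniformizer of $\OO_v$ and put $R=\OO_v[[z]][1/\varpi]$. The substitution $t=1/z$ sends $1/(t-a)$ to $z/(1-az)\in R$, so it defines a morphism $\Spec R\to U$. The ring $R$ is factorial, and
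\[
R^\times=K_v^\times\times(1+z\OO_v[[z]]).
\]
The second factor is $p$-divisible since $p\in\OO_v^\times$. Therefore restriction to the point $z=0$ is injective on $H^1(\pi_1(\Spec R))=R^\times/R^{\times p}$.

The homomorphism $\pi_1(\Spec R)\to\Pi_A$ is trivial on the Galois group of the point $z=0$, which lies over $\infty$. So its image is a pro-$p$ group without nonzero characters to $\F_p$, and is trivial. Finally, the $K_v$-point $x$ of $U$ factors through $\Spec R$, via $z\mapsto1/x$.

(2) By \eqref{eq:sp}, the restriction of $\psi$ to $\pi_1(U_{\overline K})\rtimes s_\infty(I_v)$ factors through $\pi_1(\mathcal U_v)$. The hypothesis says that $x$ extends to a section of $\mathcal U_v$, and the base of $\mathcal U_v$ is simply connected.
\end{proof}

\subsection{Residues of relations}

\begin{prop}\label{prop:res}
There is an injective linear map $H^2(\Pi_A)\to(K^\times/K^{\times p})^A$, written $\alpha\mapsto(c_a)_{a\in A}$, such that
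\[
\phi_x^*\alpha=\sum_{a\in A}(x-a,c_a)\qquad\text{for all }x\in K\setminus A.
\]
\end{prop}

\begin{proof}
We first show that $\psi^*$ is injective on $H^2(\Pi_A)$. Let $\widetilde\Pi$ be the central extension of $\Pi_A$ by $\F_p$ with class $\alpha$, and assume $\psi^*\alpha=0$. Then $\psi$ lifts to a homomorphism $\pi_1(U)\to\widetilde\Pi$. On $s_\infty(G_K)$ the lift takes values in $\F_p$. After twisting it by a character of the quotient $G_K$ of $\pi_1(U)$, we may assume that it is trivial on $s_\infty(G_K)$. It then factors through $\Pi_A$ and splits the extension. So $\alpha=0$.

Next, $H^2(\pi_1(U))$ injects into $H^2_{\mathrm{et}}(U,\mu_p)$. As $U$ has trivial Picard group, the latter is $\Br(U)[p]$, a subgroup of $\Br(K(t))$. By Faddeev's theorem \cite[\S6.4]{GilleSz}, an element of $\Br(K(t))$ with no residue on the affine line is constant. Hence
\[
\psi^*\alpha=\gamma+\sum_{a\in A}(t-a,c_a),
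\]
where $\gamma\in\Br(K)$ and $c_a$ is the residue of $\psi^*\alpha$ at $a$. There is no residue at $\infty$, so $\prod_ac_a=1$. Fixing $a_0\in A$, we may thus replace each $t-a$ by $(t-a)/(t-a_0)$. Evaluation at $\infty$ now gives $\gamma=s_\infty^*\psi^*\alpha=0$. This proves injectivity, and evaluation at $x$ gives the formula.
\end{proof}

We call the $c_a$ the \emph{residues} of $\alpha$. By Proposition~\ref{prop:pres}, the residues of all classes in $H^2(\Pi_A)$ generate a finite subgroup of $K^\times/K^{\times p}$.

\section{Realization of the groups $\Pi_A$ over number fields}\label{sec:real}

Fix finite sets $A_1,\dots,A_n\subset\OO_K$ with at least two elements each, and put $\Pi_j=\Pi_{A_j}$. Let $C\subset K^\times/K^{\times p}$ be the finite group generated by the residues of all classes in $H^2(\Pi_1),\dots,H^2(\Pi_n)$.

\subsection{Admissible pairs}
The following notion takes care of the finite factor.

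\begin{defi}
A pair $(S_0,T_0)$ of disjoint finite sets of places, with $S_0\supset\Omega$, is \emph{admissible} if the group $P=G_{K,S_0}^{T_0}$ is finite and
\begin{itemize}
\item[(a)] the subgroups $H^1(P)$ and $C$ of $K^\times/K^{\times p}$ intersect trivially;
\item[(b)] every class of $H^2(P)$ which vanishes in $H^2(G_K)$ vanishes in $H^2(G_{K,S_0})$.
\end{itemize}
\end{defi}

\begin{lemm}\label{lem:adm}
Every finite $p$-group $P$ comes from an admissible pair $(S_0,T_0)$ such that $K_{S_0}^{T_0}/K$ is totally split at $\Omega$. If $P=1$, we can take $S_0=\Omega$.
\end{lemm}

\begin{proof}
By the theorem of Scholz, Reichardt and Shafarevich, in the form \cite[Theorem 9.6.7]{NSW}, every finite $p$-group is the Galois group of an extension of $K$ which is totally split at $\Omega$. Apply this to $P^k$ with $k>\dim C$. We get $k$ extensions with group $P$ whose spaces of characters are in direct sum in $K^\times/K^{\times p}$. These spaces cannot all meet $C$ nontrivially. So one of the extensions, say $L$, satisfies (a).

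Let $\lambda\colon G_K\to P$ be the restriction to $L$. For each $\beta\in H^2(P)$ with $\lambda^*\beta=0$, choose a lift of $\lambda$ to the central extension with class $\beta$; for $\beta=0$ take the lift given by a splitting. Let $S_0$ consist of $\Omega$ and the places where $\lambda$ or one of these lifts ramifies. Then (b) holds.

The group $\Gal(K_{S_0}/L)$ is open in $G_{K,S_0}$, hence finitely generated. By the Chebotarev theorem it is generated by Frobenius elements at a finite set $T_0$ of primes outside $S_0$. Then $K_{S_0}^{T_0}=L$.
\end{proof}

From now on we fix an admissible pair, and we write
\[
L=K_{S_0}^{T_0},\qquad\lambda\colon G_K\to P=\Gal(L/K),\qquad G=\Pi_1\times\dots\times\Pi_n\times P.
\]
For $x=(x_1,\dots,x_n)$ with $x_j\in K\setminus A_j$, put $\phi_x=(\phi_{x_1},\dots,\phi_{x_n},\lambda)\colon G_K\to G$.

\subsection{Detecting relations at auxiliary primes}
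We regard $H^2(P)$ as a subspace of the finite space $H^2(G)$.

\begin{lemm}\label{lem:detect}
Let $\alpha\in H^2(G)\setminus H^2(P)$. There exist an index $j_\alpha$, a point $a_\alpha\in A_{j_\alpha}$, elements $y_{\alpha,k}\in\OO_K\setminus A_k$ for $k\neq j_\alpha$, an element $c_\alpha\in K^\times\setminus K^{\times p}$, and a finite set of places $\Sigma_\alpha$, with the following property. Suppose that $\q\notin\Sigma_\alpha$ is a prime at which $c_\alpha$ is not a $p$-th power, and that
\begin{equation}\label{eq:cond}
v_\q(x_{j_\alpha}-a_\alpha)=1,\qquad v_\q(x_k-y_{\alpha,k})>0\quad\text{for }k\neq j_\alpha.
\end{equation}
Then $\phi_x^*\alpha\neq0$ in $H^2(G_K)$.
\end{lemm}

\begin{proof}
By the K\"unneth formula, $H^2(G)=H^2(P)\oplus V_1\oplus\dots\oplus V_n$, where
\[
V_j=H^2(\Pi_j)\oplus\Bigl(H^1(\Pi_j)\otimes\Bigl(H^1(P)\oplus\bigoplus_{k>j}H^1(\Pi_k)\Bigr)\Bigr).
\]
Write $\alpha=\beta+\alpha_1+\dots+\alpha_n$ accordingly. The exponents in Proposition~\ref{prop:pres} embed $H^1(\Pi_j)$ in $\F_p^{A_j}$. So, for any space $V$, an element of $H^1(\Pi_j)\otimes V$ can be viewed as a family of elements of $V$ indexed by $A_j$. Together with Proposition~\ref{prop:res}, this gives
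\begin{equation}\label{eq:symbols}
\phi_x^*\alpha=\lambda^*\beta+\sum_{j=1}^n\sum_{a\in A_j}\bigl(x_j-a,\ g_{j,a}(x_{j+1},\dots,x_n)\bigr),\qquad g_{j,a}=c_{j,a}\,b_{j,a}\prod_{k>j}f_{j,a,k}(t_k).
\end{equation}
Here $c_{j,a}\in C$, $b_{j,a}\in H^1(P)$ and $f_{j,a,k}\in H^1(\Pi_k)$, and for a given $j$ all these classes are trivial if and only if $\alpha_j=0$. We represent them by elements of $K^\times$ and by functions as in Proposition~\ref{prop:pres}, using $1$ for a trivial class.

Let $j=j_\alpha$ be the least index with $\alpha_j\neq0$. Choose $a=a_\alpha$ such that one of the factors of $g_{j,a}$ is nontrivial. We claim that the $y_{\alpha,k}$ can be chosen so that the value $c_\alpha$ of $g_{j,a}$ at $(y_{\alpha,k})_{k>j}$ is not a $p$-th power. If all the $f_{j,a,k}$ are trivial, then $g_{j,a}=c_{j,a}b_{j,a}$, and any choice works by (a). Otherwise some $f_{j,a,k}$ has order prime to $p$ at a point $a'\in A_k$. Fix the other coordinates arbitrarily, take a prime $\mathfrak r$ of sufficiently large norm, and choose $y_{\alpha,k}$ with $v_{\mathfrak r}(y_{\alpha,k}-a')=1$. Then $v_{\mathfrak r}(c_\alpha)$ is prime to $p$.

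Let $\Sigma_\alpha$ contain $S_0$, all the $S_{A_k}$, and all primes at which one of the constants in \eqref{eq:symbols} or one of the differences $y_{\alpha,k}-a'$, $a'\in A_k$, is not a unit. Let $\q$ be as in the statement, and localize \eqref{eq:symbols} at $\q$. The class $\lambda^*\beta$ vanishes there because $\lambda$ is unramified. The symbols with first index less than $j$ are trivial. The remaining functions $g$ do not involve $t_j$. So all the remaining entries are units at $\q$, except for the uniformizer $x_j-a$. It is paired with a unit congruent to $c_\alpha$, and this symbol is nonzero.
\end{proof}

\subsection{The realization theorem}

\begin{theo}\label{thm:real}
There is an integer $N$ with the following property. Let $T\supset T_0$ be a finite set of at least $N$ primes, all outside $S_0$ and totally split in $L$. Then there are a set $S_1$ of at most $N$ tame primes, disjoint from $S_0\cup T$, and a point $x$, such that $\phi_x$ induces an isomorphism
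\[
G_{K,S_0\cup S_1}^T\xrightarrow{\ \sim\ }\Pi_1\times\dots\times\Pi_n\times P.
\]
\end{theo}

Theorem~\ref{exact} follows by taking $P=1$ and $S_0=\Omega$ in Lemma~\ref{lem:adm}, and then adding primes to $T_0$ until it has at least $N$ elements.

\begin{proof}
Put $\mathcal E=H^2(G)\setminus H^2(P)$, and fix the data of Lemma~\ref{lem:detect} for each $\alpha\in\mathcal E$. Choose a finite set of places $\Sigma$ containing $S_0$, the $S_{A_k}$ and the $\Sigma_\alpha$. We take it so large that all the $c_\alpha$ and all the differences $y_{\alpha,k}-a$, $a\in A_k$, are units outside $\Sigma$, and that each $c_\alpha$ fails to be a $p$-th power at some place of $\Sigma$. Set
\[
N=|\Sigma|+\dim W_\Sigma+2|H^2(G)|+\sum_k|A_k|.
\]
This does not depend on $T$. Now let $T$ be as in the statement.

\medskip
\noindent\emph{Step 1. Independent classes at $T$.}
Put $T'=T\setminus\Sigma$ and
\[
E=\prod_{v\in T'}\OO_v^\times/\OO_v^{\times p}.
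\]
This is an $\F_p$-vector space of dimension $|T'|$, which we write additively. Any class of $K^\times/K^{\times p}$ which is unramified at $T'$ has an image in $E$.

For each $\beta\in H^2(P)$ with $\lambda^*\beta=0$, let $P_\beta$ be the corresponding central extension of $P$. By (b), we can fix a lift $\lambda_\beta\colon G_{K,S_0}\to P_\beta$ of $\lambda$. As $T'$ splits in $L$, the restrictions of $\lambda_\beta$ to the decomposition groups at $T'$ are unramified characters with values in $\F_p$. They define a vector $\epsilon_\beta\in E$.

Let $E_0\subset E$ be spanned by the $\epsilon_\beta$ and the image of $W_\Sigma$. By the choice of $N$, we have $\dim E/E_0\geq2|\mathcal E|+n$. So we can choose vectors
\[
\eta_\alpha^+,\ \eta_\alpha^-\quad(\alpha\in\mathcal E),\qquad\theta_1,\dots,\theta_n
\]
in $E$ which are linearly independent modulo $E_0$.

\medskip
\noindent\emph{Step 2. Auxiliary primes.}
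Let $\alpha\in\mathcal E$. Since local symbols are nondegenerate, there is $\xi\in\prod_{v\in\Sigma}K_v^\times$ with $\sum_{v\in\Sigma}\inv_v(\xi_v,c_\alpha)\neq0$. For each sign, we choose a prime $\q_\alpha^\pm\notin\Sigma\cup T$ and an element $\varpi_\alpha^\pm\in K^\times$ such that
\begin{itemize}
\item $\varpi_\alpha^\pm\in\xi_v^{\pm1}\OO_v^{\times p}$ for $v\in\Sigma$, where $\OO_v^\times$ means $K_v^\times$ if $v$ is archimedean;
\item $\varpi_\alpha^\pm$ has valuation $1$ at $\q_\alpha^\pm$ and is a unit at all other primes outside $\Sigma$;
\item the image of $\varpi_\alpha^\pm$ in $E$ is $\eta_\alpha^\pm$.
\end{itemize}
The existence of $\varpi_\alpha^\pm$ amounts to prescribing the class of $\q_\alpha^\pm$ in the finite quotient of the id\`ele group by
\[
K^\times\cdot\prod_{v\in\Sigma\cup T'}\OO_v^{\times p}\prod_{v\notin\Sigma\cup T'}\OO_v^\times.
\]
Each class contains infinitely many primes, so the choice is possible, with all the $\q_\alpha^\pm$ distinct.

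The reciprocity law for $(\varpi_\alpha^\pm,c_\alpha)$ shows that $c_\alpha$ is not a $p$-th power at $\q_\alpha^\pm$. Moreover $\q_\alpha^+\q_\alpha^-=(\varpi_\alpha^+\varpi_\alpha^-)$ is a principal ideal, which is the reason for taking two primes.

\medskip
\noindent\emph{Step 3. The point $x$.}
For $k=1,\dots,n$ in turn, we apply Corollary~\ref{cor:primes} to $A_k$ and obtain a pair $(u_k,w_k)$. We let $M$ consist of the finite primes of $\Sigma\cup T$, the $\q_\alpha^\pm$, and the primes produced for the previous indices. The local conditions are as follows.
\begin{itemize}
\item At $\q_\alpha^\pm$, the pair is close to $(a_\alpha+\varpi_\alpha^\pm,1)$ if $k=j_\alpha$, and to $(y_{\alpha,k},1)$ otherwise.
\item At every other prime of $M$, the element $u_k$ is a unit and $w_k$ is not. In addition, the image of $u_k$ in $E$ is $\theta_k$.
\end{itemize}
For $a\in A_k$, these conditions force $u_k-aw_k$ to have valuation $1$ at those $\q_\alpha^\pm$ for which $(j_\alpha,a_\alpha)=(k,a)$, and valuation $0$ at the rest of $M$. So the hypothesis of the corollary holds, with $m_{k,a}$ the product of the corresponding elements $\varpi_\alpha^+\varpi_\alpha^-$. We get
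\[
(u_k-aw_k)=(m_{k,a})\,\p_{k,a}\qquad(1\leq k\leq n,\ a\in A_k),
\]
where the primes $\p_{k,a}$ are pairwise distinct, lie outside $\Sigma\cup T$, and differ from the $\q_\alpha^\pm$. Put
\[
x_k=u_k/w_k,\qquad S_1=\{\q_\alpha^\pm\}\cup\{\p_{k,a}\},\qquad S=S_0\cup S_1.
\]
Then $|S_1|\leq N$.

At a tame prime $v\in\Sigma\cup T$ we have $v(x_k)<0$. At a prime $v\notin\Sigma\cup T\cup S_1$ we have $v(x_k-a)=-v(w_k)\leq0$ for all $a\in A_k$. By Lemma~\ref{lem:local}, each $\phi_{x_k}$ is unramified outside $\Omega\cup S_1$ and totally split at $T$. Therefore $\phi_x$ induces a homomorphism
\[
\phi\colon G_{K,S}^T\longrightarrow G.
\]
We check the hypotheses of Lemma~\ref{lem:iso}.

\medskip
\noindent\emph{Step 4. The map $\phi^*$ is bijective on $H^1$.}
Let $X\subset H^1(G_{K,S}^T)$ be the image of $\bigoplus_kH^1(\Pi_k)$. By Proposition~\ref{prop:pres}, it consists of the classes
\[
\prod_{k,a}(u_k-aw_k)^{n_{k,a}}\qquad\text{with}\quad\sum_{a\in A_k}n_{k,a}\equiv0\bmod p\quad\text{for every }k.
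\]
The valuation of such a class at $\p_{k,a}$ is $n_{k,a}$, and the classes of $H^1(P)$ are unramified there. Hence $\phi^*$ is injective on $H^1(G)$.

We claim that
\begin{equation}\label{eq:claim}
\text{every $b\in W_S$ whose image in $E$ lies in $E_0$ belongs to $W_{S_0}\cdot X$.}
\end{equation}
Indeed, by matching valuations first at the $\p_{k,a}$ and then at the $\q_\alpha^\pm$, we can write
\[
b=b_0\cdot\prod_{\alpha,\pm}(\varpi_\alpha^\pm)^{e_\alpha^\pm}\cdot\prod_{k,a}(u_k-aw_k)^{n_{k,a}}\qquad\text{with }b_0\in W_\Sigma.
\]
The primes of $T'$ divide $w_k$, so $u_k-aw_k$ has image $\theta_k$ in $E$. Thus
\[
\sum_{\alpha,\pm}e_\alpha^\pm\eta_\alpha^\pm+\sum_k\Bigl(\sum_{a\in A_k}n_{k,a}\Bigr)\theta_k\in E_0.
\]
By Step 1, all the coefficients vanish modulo $p$. So $b\in b_0X$. As $X\subset W_S$, we also have $b_0\in W_\Sigma\cap W_S=W_{S_0}$. This proves \eqref{eq:claim}.

Now let $b\in H^1(G_{K,S}^T)$. Its image in $E$ is zero, so $b=b_0\chi$ with $b_0\in W_{S_0}$ and $\chi\in X$. Both $b$ and $\chi$ are locally trivial at $T\supset T_0$. Hence $b_0\in H^1(G_{K,S_0}^{T_0})=H^1(P)$, and $b$ lies in the image of $\phi^*$.

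\medskip
\noindent\emph{Step 5. The map $\phi^*$ is injective on $H^2$.}
For $\alpha\in\mathcal E$, the point $x$ satisfies \eqref{eq:cond} at $\q_\alpha^+$. By Lemma~\ref{lem:detect}, the class $\phi^*\alpha$ is nonzero, even after inflation to $G_K$.

It remains to consider a class $\beta\in H^2(P)$ with $\phi^*\beta=0$. Then $\lambda$ has a lift $\lambda'\colon G_{K,S}^T\to P_\beta$. In particular $\lambda^*\beta=0$, so $\lambda_\beta$ is defined. The two lifts differ by a character: $\lambda'=\lambda_\beta\cdot b$ with $b\in W_S$. Since $\lambda'$ is trivial at $T'$, the image of $b$ in $E$ is $-\epsilon_\beta\in E_0$. By \eqref{eq:claim}, we have $b=b_0\chi$ with $b_0\in W_{S_0}$ and $\chi\in X$. Consider the lift
\[
\lambda'\cdot\chi^{-1}=\lambda_\beta\cdot b_0.
\]
The left side is totally split at $T_0$, and the right side is unramified outside $S_0$. So this lift factors through $G_{K,S_0}^{T_0}=P$ and splits $P_\beta$. Hence $\beta=0$.

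By Lemma~\ref{lem:iso}, the map $\phi$ is an isomorphism.
\end{proof}

\begin{rema}\label{rem:zeta}
If $\zeta_p\notin K$, a cyclic cover of degree $p$ of $\PP^1_K$ can ramify only at points whose residue field contains $\zeta_p$. The linear forms $u-aw$ would then have to be replaced by binary forms of degree at least $[K(\zeta_p):K]$, to which Theorem~\ref{thm:Kai} does not apply.
\end{rema}

\section{Non-mildness of $G_{K,S}^T$}\label{sec:tame}

We now remove the ramification at $\Omega$. This costs a number of relations which depends only on $K$. Let $r_1$ be the number of real places of $K$, and put
\[
m_K=r_1+\sum_{v\mid p}\bigl([K_v:\Q_p]+1\bigr).
\]
The following statement contains Theorem~\ref{main}.

\begin{theo}\label{thm:tame}
Let $P$ be a finite $p$-group and $n\geq1$. There exist a set $\mathcal M$ of tame primes of density $1/|P|$, a finite subset $T_1\subset\mathcal M$, and an integer $N_1$, with the following property. For every finite set $T$ with $T_1\subset T\subset\mathcal M$, there is a set $S$ of at most $N_1$ tame primes, disjoint from $T$, such that
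\[
G_{K,S}^T\simeq P\times H,
\]
where $H$ is an $n$-fold Golod--Shafarevich product with $r(H)\leq N_1$. If $P=1$, then $\mathcal M$ can be taken to be the set of all tame primes.
\end{theo}

\begin{proof}
Choose $A$ as in Corollary~\ref{cor:GS}, with $m=m_K$, and take $A_1=\dots=A_n=A$. Let $(S_0,T_0)$ be given by Lemma~\ref{lem:adm}, put $L=K_{S_0}^{T_0}$, and let $N$ be given by Theorem~\ref{thm:real}. Let $\mathcal M$ be the set of primes outside $S_0$ which split completely in $L$. Choose a finite set $T_1$ with $T_0\subset T_1\subset\mathcal M$ and $|T_1|\geq N$.

For $T$ as in the statement, Theorem~\ref{thm:real} gives $S_1$ with $G_{K,S_0\cup S_1}^T\simeq\Pi_A^n\times P$. Put $S=(S_0\setminus\Omega)\cup S_1$. Then $G_{K,S}^T$ is the quotient of $\Pi_A^n\times P$ by the normal subgroup $I$ generated by the inertia groups at $\Omega$.

For $v\mid p$, the maximal pro-$p$ quotient of $G_{K_v}$ has $[K_v:\Q_p]+2$ generators, and its quotient by inertia is $\Z_p$. We can choose all the generators but one in the inertia group, and these generate it as a normal subgroup. A real place contributes one element. So $I$ is the normal closure of $m_K$ elements. Their components in $P$ are trivial, because $\Omega$ splits in $L$. Hence $G_{K,S}^T\simeq P\times H$ with $H=\Pi_A^n/I$, and Lemma~\ref{lem:central} applies to $H$.

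Finally $|S|\leq|S_0|+N$ and $r(H)\leq r(\Pi_A^n)+m_K$. Both bounds are independent of $T$.
\end{proof}

Corollary~\ref{corQ} follows from Theorem~\ref{thm:tame} and Lemma~\ref{lem:free}, since a mild group has cohomological dimension at most $2$. The same statement holds over every $K$ containing $\zeta_p$.

\begin{proof}[Proof of Corollary~\ref{corsplit}]
Apply Theorem~\ref{thm:tame} with $P=1$ and $n=1$ to the set $T_1\cup D$. We get a set $S$ with $|S|\leq N_1$ such that $H=G_{K,S}^{T_1\cup D}$ is infinite and $r(H)\leq N_1$. Let $R$ be the kernel of $G_{K,S}\to H$. By the five-term exact sequence,
\[
\dim R/R^p[R,G_{K,S}]\leq d(G_{K,S})+r(H)\leq\dim W_\Omega+2N_1.
\]
Call the last number $N$. The group $R$ is normally generated by Frobenius elements at the primes of $T_1\cup D$. So there is a subset $T\subset T_1\cup D$ with $|T|\leq N$ whose Frobenius elements span $R/R^p[R,G_{K,S}]$. These elements generate $R$ as a normal subgroup, that is, $K_S^T=K_S^{T_1\cup D}$.
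\end{proof}

\begin{rema}
Let $n\geq2$. The subgroups $H_j$ are infinite, finitely generated, normal and of infinite index in $G_{K,S}^T$. We do not know whether the central subgroup $Z$ is finite. If it is, an open subgroup of $G_{K,S}^T$ is a direct product of $n$ infinite groups. If it is not, $G_{K,S}^T$ has infinite centre.
\end{rema}

\section{Numerical examples}\label{sec:ex}

We take $K=\Q$ and $p=2$, so that $\Omega=\{2,\infty\}$ and $m_\Q=3$.

\subsection{Two punctures}
Let $A=\{0,1\}$. Then $F=\Z_2(1)$, and $\Pi_A=\Z/2$ is the Galois group of $\Q(\sqrt{t/(t-1)})$ over $\Q(t)$. The nonzero class of $H^2(\Pi_A)$ is the symbol $(t/(t-1),-1)$, whose two residues are $-1$. In this case Lemma~\ref{lem:detect} is a classical fact: if $v_q(x)=1$ for a prime $q\equiv3\pmod4$, then $\Q(\sqrt{x/(x-1)})$ lies in no cyclic quartic field. The proof of Theorem~\ref{thm:real} imposes one obstruction of this kind for each nonzero class in $H^2(\Pi_1\times\dots\times\Pi_n)$.

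\subsection{An infinite example}
Let $A=\{0,1,\dots,147\}$. There are $34$ primes up to $147$, and together with $-1$ they form a basis of $W_{S_A}$. By Proposition~\ref{prop:pres}, the group $\Pi_A$ has $147$ generators and at most $147\cdot35=5145$ relations. A quotient $Q$ of $\Pi_A$ by three further relations satisfies
\[
d(Q)\geq144\qquad\text{and}\qquad r(Q)\leq5148<5184=144^2/4.
\]
So this set $A$ can be used in the proof of Theorem~\ref{thm:tame}, for every $n$ and every finite $2$-group $P$. We have not computed the corresponding sets $S$ and $T$.

\end{document}
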